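\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\mathbf{a}}
\newcommand{\lb}{\mathbf{b}}
\newcommand{\Cerny}{\v{C}ern\'y}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{defi}{Definition}
\newtheorem{conj}[thm]{Conjecture}

\title{Automata with one random letter synchronize\\ with high probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study automata of order $n$ in which all letters but one are chosen by an adversary. Our first result is that a logarithmic amount of noise forces synchronization. Take any strongly connected automaton $\A$ and any further letter $\lb$, and resample any $t$ values of $\lb$ from the stationary distribution of $\A$, which is uniform for circular and Eulerian automata. Then
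$$
\prob{\A\text{ together with }\lb\text{ synchronizes}}\geq 1-n^2e^{-ct}
$$
for an absolute constant $c>0$. Thus $O(\log n)$ random transitions suffice, and this order is optimal. The proof repeatedly enlarges, by random translation, a set of states no two of which are known to merge. Our second result needs no connectivity: a fixed map and a uniformly random map synchronize with high probability if and only if the fixed map has $o(n)$ fixed points, and in that case they have a reset word of length $\sqrt n\,(\log n)^{O(1)}$.
\end{abstract}

\section{Introduction}

An \textit{automaton} $\A=(Q,L)$ consists of a finite set $Q$ of \textit{states} and a non-empty finite set $L$ of maps $Q\to Q$, its \textit{letters}. Its \textit{order} is $n=|Q|$. Letters and words act on the right, so $q\mathbf w$ is the image of $q$ under $\mathbf w\in L^*$. The word $\mathbf w$ \textit{merges} $q$ and $q'$ if $q\mathbf w=q'\mathbf w$. The \textit{rank} of $\mathbf w$ is $|Q\mathbf w|$, and the rank of $\A$ is the smallest rank of a word. A word of rank one is a \textit{reset word}, and $\A$ \textit{synchronizes} if it has one. We write $\A+\lb$ for the automaton obtained by adding a letter $\lb$.

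The automaton is \textit{strongly connected} if every state can be sent to every other state. In that case the Markov chain that applies a uniformly random letter at each step has a unique \textit{stationary distribution} $\pi$. A strongly connected automaton is \textit{Eulerian} if every state has $|L|$ incoming transitions, or equivalently if $\pi$ is uniform. An automaton is \textit{circular} if one of its letters permutes $Q$ in a single cycle.

As usual, everything will be reduced to pairs of states.

\begin{claim}\label{claim:pairs}
If every pair of states is merged by a word of length at most $\ell$, then every non-empty $S\subseteq Q$ is sent to a single state by a word of length at most $(|S|-1)\ell$.
\end{claim}
\begin{proof}
Merge two states of $S$, replace $S$ by its image, and repeat.
\end{proof}

The central problem of the area goes back to \cite{cerny}.

\begin{conj}[\Cerny]
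Every synchronizing automaton of order $n$ has a reset word of length at most $(n-1)^2$.
\end{conj}

The best published general bound is cubic \cite{shitov}, while the conjecture is known for circular automata \cite{dubuc}; see \cite{szykula} for a recent survey. Random automata behave far better than the worst case. Below, \textit{with high probability} (w.h.p.) means with probability tending to $1$ as $n\to\infty$.
\begin{itemize}
\item Berlinkov \cite{berlinkov} showed that two independent uniformly random maps synchronize with probability $1-\Theta(1/n)$, proving a conjecture of Cameron \cite{cameron}.
\item In the same model, Nicaud \cite{nicaud} found reset words of length $O(n\log^3 n)$. Chapuy and Perarnau \cite{cp} reduced this to $O(\sqrt n\log n)$, and Martinsson \cite{martinsson} to $\omega(n)\sqrt{n\log n}$ for any $\omega(n)\to\infty$.
\item Gerencs\'er and V\'arkonyi \cite{gv} obtained length $O(\sqrt n\log^{3/2}n)$ for one random map together with two random permutations.
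\item Berlinkov and Nicaud \cite{bn} showed that random strongly connected almost-group automata synchronize w.h.p.
\item Aistleitner, D'Angeli, Gutierrez, Rodaro and Rosenmann \cite{circular} showed that a fixed $n$-cycle and a uniformly random map synchronize w.h.p.
\end{itemize}

In each of these models at least one whole letter is random, and the other letters are either random too or of one special form. We ask how much of this is needed. In the spirit of smoothed analysis \cite{st} and of randomly perturbed graphs \cite{bfm}, we let an adversary choose as much of the automaton as possible. It turns out that the adversary may choose all but $O(\log n)$ transitions, provided that the unperturbed letters are strongly connected. If one letter is fully random, then even connectivity is unnecessary.

Section~\ref{sec:main} states the two main results and deduces them from three lemmas. Section~\ref{sec:doubling} proves the lemma behind the first result. Section~\ref{sec:typical} shows that a typical pair of states is merged quickly by an arbitrary letter and a random one, and Sections~\ref{sec:free} and~\ref{sec:freeing} prove the two lemmas that extend this to all pairs. Section~\ref{sec:future} lists some open problems.

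\section{Main results}\label{sec:main}

The closest earlier result is the following.

\begin{thm}[\cite{circular}]\label{thm:circular}
Let $\la$ be a cyclic permutation of $n$ states and let $\lb$ be a uniformly random map. Then $(Q,\{\la,\lb\})$ synchronizes with probability $1-O(1/n)$.
\end{thm}

Its authors ask which other fixed letters can replace the cycle and how long the reset words are, and they conjecture that the failure probability is exponentially small. Our first theorem replaces the cycle by an arbitrary strongly connected automaton, and the $n$ random values by logarithmically many.

\begin{thm}[\textbf{First main result}]\label{thm:few}
There is an absolute constant $c>0$ with the following property. Let $\A=(Q,L)$ be strongly connected, with rank $r$ and stationary distribution $\pi$. Let $\lb:Q\to Q$ be a random map with independent values, and let $\varepsilon_v\in[0,1]$, $v\in Q$, be such that
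$$
\prob{v\lb=q}\geq\varepsilon_v\,\pi(q)\qquad\text{for all }v,q\in Q.
$$
Then
$$
\prob{\A+\lb\text{ does not synchronize}}\leq r^2\exp\Big(-c\sum_{v\in Q}\varepsilon_v\Big).
$$
\end{thm}

Values with $\varepsilon_v=0$ are unrestricted, and in particular may be deterministic.

\begin{cor}\label{cor:eulerian}
Let $\A$ be Eulerian; for example, let its letters be permutations that generate a transitive group. Fix any map $\lb$ and any $t$ states, and replace the values of $\lb$ at these states by independent uniformly random states. Then $\A+\lb$ synchronizes with probability at least $1-n^2e^{-ct}$.
\end{cor}

For a single cycle, the bound of Theorem~\ref{thm:circular} is therefore reached with $t=O(\log n)$ instead of $t=n$. Taking $t=n$ gives the exponential decay conjectured in \cite{circular}.

\begin{remark}
The order $\log n$ cannot be improved. Let $Q=\mathbb Z_2^d$, let $L$ consist of the translations by a basis, and let $\lb$ be the identity except at $t<d=\log_2n$ states. The differences $v\lb-v$ span a proper subspace. Every letter permutes the cosets of this subspace, so $\A+\lb$ never synchronizes.
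\end{remark}

\begin{remark}\label{rmk:uniform}
For non-Eulerian automata, $\pi$ cannot be replaced by the uniform distribution. Let $Q=X\cup\{s\}$. Let one letter permute $X$ cyclically and fix $s$, and let another send $X$ to $s$ and $s$ into $X$. Let $\lb$ be the identity except for uniform values at $t=o(n)$ states of $X$. Then w.h.p.\ every letter permutes the two blocks $X$ and $\{s\}$.
\end{remark}

Our second theorem determines all fixed letters that can replace the cycle in Theorem~\ref{thm:circular} with a success probability tending to $1$, and it provides short reset words.

\begin{thm}[\textbf{Second main result}]\label{thm:letter}
For each $n$, let $\la$ be an arbitrary map on $n$ states, let $f(n)$ be its number of fixed points, and let $\lb$ be a uniformly random map. Then $(Q,\{\la,\lb\})$ synchronizes w.h.p.\ if and only if $f(n)=o(n)$. In this case it has w.h.p.\ a reset word of length at most $\sqrt n\,(\log n)^C$, where $C$ is an absolute constant.
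\end{thm}

\begin{remark}
Theorem~\ref{thm:letter} is an analogue for automata of the theorem of Babai and Hayes \cite{bh} that a permutation with $o(n)$ fixed points and a random permutation w.h.p.\ generate a group containing $A_n$. It shows that the bounds of \cite{cp,martinsson} survive, up to logarithmic factors, when one of the two letters is adversarial. For random circular automata it replaces the bound $(n-1)^2$ of \cite{dubuc} by $n^{1/2+o(1)}$. We have not optimized $C$; the proof gives $C=60$.
\end{remark}

Theorem~\ref{thm:few} rests on the following statement about permutation groups.

\begin{lemma}\label{lemma:doubling}
Let $G$ be a transitive permutation group on a set $K$ of size $r$, and let $o,k\in K$ be distinct. For each $v$ in a finite set $H$, let $N_v\subseteq K\setminus\{o,k\}$ be a fixed set of size at most $r/400$, and let $\beta_v:K\to K$ be a random map. Assume that
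\begin{enumerate}
\item[(i)] the values of $\beta_v$ outside $N_v\cup\{o\}$ are deterministic;
\item[(ii)] the values $o\beta_v$, $v\in H$, are independent and uniform on $K$.
\end{enumerate}
Then, with probability at least $1-r(29/30)^{|H|/2}$, some product of elements of $G$ and maps $\beta_v$ merges $o$ and $k$.
\end{lemma}

Nothing is assumed about the values of $\beta_v$ on $N_v$. For Theorem~\ref{thm:letter} we need one more notion.

\begin{defi}
The \textit{$\ell$-path} of a state $x$ is the sequence $x,x\lb,\dots,x\lb^\ell$. It is \textit{simple} if its terms are distinct. A pair of states is \textit{$\ell$-free} if their $\ell$-paths are simple and disjoint.
\end{defi}

We put $\lambda:=\lceil\log_2n\rceil$ and $\ell_0:=\lambda^{46}$. In the next two lemmas, $\la$ is a fixed map with $o(n)$ fixed points and $\lb$ is uniformly random.

\begin{lemma}\label{lemma:free}
W.h.p.\ every $\ell_0$-free pair is merged by a word of length at most $2\ell_0$.
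\end{lemma}

\begin{lemma}\label{lemma:freeing}
W.h.p.\ every pair of states is either merged or sent to an $\ell_0$-free pair by a word of length at most $3\lambda^{56}$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:few}}]
We may assume $r\geq2$. We begin with some classical facts on words of minimal rank, essentially due to Friedman \cite{friedman}.

Replacing a word of rank $r$ by a suitable power, we obtain a word $\mathbf e\in L^*$ of rank $r$ that fixes its image $K:=Q\mathbf e$ pointwise. By minimality of $r$, every word in $L^*$ is injective on $K$. Hence the words $\mathbf{we}$, $\mathbf w\in L^*$, induce a group $G$ of permutations of $K$, and $G$ is transitive because $\A$ is strongly connected.

Fix $k\in K$ and let $S_k:=\{q:q\mathbf e=k\}$. For every $\mathbf w\in L^*$, exactly one state of $K$ is sent into $S_k$ by $\mathbf w$. Average this over uniformly random words whose length is uniform in $\{1,\dots,N\}$, and let $N\to\infty$. The ergodic theorem for finite Markov chains gives $r\pi(S_k)=1$. In other words,
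\begin{equation}\label{eq:uniform}
\text{if $q$ has distribution $\pi$, then $q\mathbf e$ is uniform on $K$.}
\end{equation}
Fix $o\in K$, and for each $v\in Q$ fix $\mathbf u_v\in L^*$ with $o\mathbf u_v=v$.

Suppose first that $\lb$ is deterministic outside a set $T$ of $t$ states, and that its values on $T$ have distribution $\pi$. Fix $k\in K\setminus\{o\}$. We claim that there is a set $H\subseteq T$ with $|H|\geq t/3200$ such that, for every $v\in H$, the set
$$
N_v:=\{x\in K\setminus\{o\}:x\mathbf u_v\in H\}
$$
avoids $k$ and has at most $r/400$ elements. To see this, form $H_0\subseteq T$ by keeping each state independently with probability $p=1/1600$, and condition on $v\in H_0$. The states $x\mathbf u_v$ with $x\in K\setminus\{o\}$ all differ from $v$. Thus $k\mathbf u_v\in H_0$ with probability at most $p$, and by Markov's inequality more than $r/400$ of these states lie in $H_0$ with probability at most $1/4$. The expected number of $v\in H_0$ for which neither happens is at least $pt/2$. We take these $v$, for a suitable outcome of $H_0$, as the set $H$.

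Condition on the values of $\lb$ outside $H$, and let $\beta_v$ be the action of $\mathbf u_v\lb\mathbf e$ on $K$. Assumption (i) of Lemma~\ref{lemma:doubling} holds by the definition of $N_v$. Assumption (ii) holds by \eqref{eq:uniform}, since $o\beta_v=v\lb\mathbf e$. So $o$ and $k$ can be merged in $\A+\lb$, except with probability at most $re^{-c_0t}$, where $c_0:=\ln(30/29)/6400$.

If $o$ can be merged with every $k\in K$, then by transitivity every pair in $K$ can be merged. Applying $\mathbf e$ first, so can every pair in $Q$, and $\A+\lb$ synchronizes by Claim~\ref{claim:pairs}. The failure probability is therefore at most $r^2e^{-c_0t}$.

In general, the law of $v\lb$ is a mixture of $\pi$, with weight $\varepsilon_v$, and another distribution. Let $T$ be the random set of states at which the first component is chosen. Conditioning on $T$ and on the values outside $T$, we bound the failure probability by
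$$
r^2\,\E{e^{-c_0|T|}}=r^2\prod_{v\in Q}\big(1-\varepsilon_v(1-e^{-c_0})\big)\leq r^2\exp\Big(-(1-e^{-c_0})\sum_{v\in Q}\varepsilon_v\Big).\qedhere
$$
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:letter}}]
The number of common fixed points of $\la$ and $\lb$ is binomial with parameters $f(n)$ and $1/n$. If $f(n)\geq\eta n$ along a subsequence, for some $\eta>0$, then along it there are two such points with probability bounded away from $0$. They can never be merged.

Now let $f(n)=o(n)$. By Lemmas~\ref{lemma:free} and~\ref{lemma:freeing}, w.h.p.\ every pair is merged by a word of length at most $\lambda^{57}$. As in \cite{nicaud,martinsson}, we first apply a power of $\lb$. The $i$-path of a given state is simple with probability
$$
\prod_{j=1}^i\Big(1-\frac jn\Big)\leq e^{-i^2/2n}.
$$
Hence, for $h:=\lceil2\sqrt{n\ln n}\rceil$, w.h.p.\ no state has a simple $h$-path, and then every state of $Q\lb^h$ lies on a cycle of $\lb$. The expected number of states on cycles is at most $\sum_{i\geq0}e^{-i^2/2n}=O(\sqrt n)$, so w.h.p.\ $|Q\lb^h|\leq\lambda\sqrt n$. Claim~\ref{claim:pairs} now gives a reset word of length at most $h+\lambda^{58}\sqrt n$.
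\end{proof}

\section{Proof of Lemma~\ref{lemma:doubling}}\label{sec:doubling}

The plan is as follows. We keep one member of the pair at $o$ and collect possible positions of the other member, no two of which can be merged by the deterministic part of the maps. Each new value $o\beta_v$ either has a good chance of completing a merge, or supplies a random translate that enlarges the collection by a constant factor. Growth by random translates is an old idea in group theory \cite{er}. The point here is to apply it to sets that the arbitrary maps $\beta_v$ cannot shrink.

We assume $H\neq\emptyset$, since otherwise there is nothing to prove. Let $\beta_v^\circ$ be the restriction of $\beta_v$ to $K\setminus(N_v\cup\{o\})$. For $x,y\in K$, write $x\sim y$ if $x=y$ or if some product of elements of $G$ and partial maps $\beta_v^\circ$ is defined at both $x$ and $y$ and merges them. This relation is deterministic, symmetric and $G$-invariant; it need not be transitive. For $A\subseteq K$ put
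$$
\Gamma(A):=\{x\in K:x\sim y\text{ for some }y\in A\}.
$$

\begin{defi}
A set $A\subseteq K$ is \textit{scattered} if no two distinct elements of $A$ are related by $\sim$. An element $x\in K$ is \textit{light} if it lies in $N_v$ for at most $|H|/20$ indices $v$. It is a \textit{partner} if some product of elements of $G$ and maps $\beta_v$ sends $(o,k)$ to $(o,x)$.
\end{defi}

By the definition of $\sim$, both the elements of $G$ and the maps $\beta_v^\circ$ send a scattered subset of their domain injectively onto a scattered set. Since $|N_v|\leq r/400$, at most $r/20$ elements are not light. The element $k$ is a light partner. If $o$ is a partner, then $o$ and $k$ can be merged.

For each $v$, choose $g_v$ uniformly among the elements of $G$ that send $o\beta_v$ to $o$. By transitivity and (ii), the $g_v$ are independent and uniform on $G$. We run $\lceil|H|/2\rceil$ rounds, and in each of them we reveal $o\beta_v$ and $g_v$ for one new index $v$. We maintain a scattered set $A$ of light partners, starting with $A=\{k\}$. We stop as soon as we find a way to merge $o$ and $k$; in particular, $o\notin A$ at the start of each round.

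\begin{claim}\label{claim:round}
Given the past, each round has probability at least $1/10$ of either merging $o$ and $k$ or producing a scattered set of at least $\frac32|A|$ light partners.
\end{claim}
\begin{proof}
Since all elements of $A$ are light, $\sum_{v\in H}|A\cap N_v|\leq|A||H|/20$. At least half of the indices are unused, so we can choose an unused $v$ with $|A\cap N_v|\leq|A|/10$. The set
$$
B:=(A\setminus N_v)\beta_v^\circ
$$
is scattered, is determined by the past, and satisfies $\frac9{10}|A|\leq|B|\leq|A|$. The pair $(o,k)$ can be sent to $(o\beta_v,y)$ for every $y\in B$. Consequently all elements of $Bg_v$ are partners.

Case 1: $|\Gamma(B)|\geq r/10$. With probability at least $1/10$ we have $o\beta_v\sim y$ for some $y\in B$, and then $o$ and $k$ can be merged.

Case 2: $|\Gamma(B)|<r/10$. Let $A^+$ consist of the light elements of $Bg_v$ together with $A\setminus\Gamma(Bg_v)$. These two parts are disjoint, and their union is a scattered set of light partners. For $y\in B$, the element $yg_v$ is uniform on $K$, so it fails to be light with probability at most $1/20$. Each $x\in A$ lies in $\Gamma(Bg_v)=\Gamma(B)g_v$ with probability less than $1/10$. Thus the expected number of elements discarded from $Bg_v$ and from $A$ is at most $\frac3{20}|A|$. With probability at least $1/2$ no more than $\frac3{10}|A|$ are discarded, and then
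$$
|A^+|\geq|A|+\tfrac9{10}|A|-\tfrac3{10}|A|\geq\tfrac32|A|.\qedhere
$$
\end{proof}

Call a round \textit{productive} if one of the two outcomes in Claim~\ref{claim:round} occurs. In the second outcome we replace $A$ by the larger set; after an unproductive round we keep $A$. All rounds after a merge count as productive. The number $Y$ of productive rounds then satisfies $\E{(2/3)^Y}\leq(29/30)^{|H|/2}$. If no merge is found, then $(3/2)^Y\leq r$. By Markov's inequality this has probability at most $r(29/30)^{|H|/2}$, which proves Lemma~\ref{lemma:doubling}.

\section{Merging a typical pair}\label{sec:typical}

From now on $\la$ is a fixed map with $o(n)$ fixed points, $\lb$ is uniformly random, and $n$ is large. We picture a pair of states as two tokens moved by the same word. We reveal the values of $\lb$ only when they are needed, and call each newly revealed value a \textit{draw}. Given the past, a draw is uniform on $Q$.

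The letter $\la$ may be a permutation, a constant map, or anything in between. We first extract a part on which it is regular.

\begin{claim}\label{claim:cells}
There is a set $D$ of states, none of them fixed by $\la$, with $\delta:=|D|/n\geq1/(5\lambda)$, such that all states of $I:=D\la$ have the same number of preimages in $D$.
\end{claim}
\begin{proof}
Group the non-fixed states, of which there are at least $n/2$, by their image. For some $s\in\{0,\dots,\lambda\}$, the groups whose size lies in $[2^s,2^{s+1})$ contain at least $n/(2\lambda+2)$ states in total. Keep exactly $2^s$ states from each of these groups.
\end{proof}

Put $m:=|I|$. If $y$ is a draw, then conditionally on $y\in D$ the state $y\la$ is uniform on $I$. Also, for every set $S$ determined before the draw,
\begin{equation}\label{eq:hit}
\prob{y\in S,\text{ or }y\in D\text{ and }y\la\in S}\leq\frac{|S|}n+\frac{\delta|S|}m\leq\frac{2|S|}m.
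\end{equation}

The next proposition adapts the second moment argument that Martinsson \cite{martinsson} gave for two random letters. Words are replaced by sequences of moves in which $\la$ is used only on $D$.

\begin{prop}\label{prop:typical}
Uniformly over all pairs of distinct states $x,x'$, the probability that some word of length at most $\lambda^{21}$ merges $x$ and $x'$ is $1-o(1)$.
\end{prop}
\begin{proof}
Case 1: $m<\lambda^{17}$. The $\lambda^{20}$-paths of $x$ and $x'$ can be coupled with two independent sequences of uniform states, so that after the starting points they agree with probability $1-o(1)$. At each step, the two uniform states lie in $D$ and have the same image under $\la$ with probability $\delta^2/m\geq1/(25\lambda^{19})$. Hence w.h.p.\ some word $\lb^i\la$ with $i\leq\lambda^{20}$ merges $x$ and $x'$.

Case 2: $m\geq\lambda^{17}$. For $s\in\{1,2\}$, an \textit{$s$-move} applies $\lb$ repeatedly until, for the $s$-th time, both tokens have just landed in $D$, and then applies $\la$. The move is undefined if it needs more than $\lambda^3$ letters $\lb$. Let $j:=2\lambda$. Each $\sigma\in\{1,2\}^j$ specifies a run of $j$ moves starting from $(x,x')$, during which the tokens occupy at most $R:=5\lambda^4$ positions.

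The \textit{record} of $\sigma$ lists the successive positions of both tokens, up to and including those to which the last $\lb$ is applied. We call $\sigma$ \textit{successful} if all its moves are defined, its record contains no state twice, and the tokens end in the same state. Let $X$ be the number of successful sequences. It suffices to prove that $X>0$ w.h.p.

\textit{First moment.} Success has the same probability as in an ideal run, in which every application of $\lb$ returns a new independent uniform state. In the ideal run, some move is undefined with probability $n^{-\Omega(1)}$, because $\lambda^3\delta^2\geq\lambda/25$.

To exclude repetitions, apply \eqref{eq:hit} to each draw, with $S$ consisting of $x$, $x'$, the earlier draws and their images under $\la$. We have $|S|\leq2R$, and $\la$ has no fixed point in $D$. So the record contains a repetition with probability at most $4R^2/m=o(1)$.

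Given a defined run and its record, the last two draws are independent and uniform on $D$. Their images under $\la$ agree with probability $1/m$. Therefore
$$
\E X=(1-o(1))\,2^j/m,
$$
which tends to infinity since $2^j\geq n^2$.

\textit{Second moment.} Pairs $\sigma,\sigma'$ that agree in their first $j-1$ entries contribute at most $2\E X$ to $\E{X^2}$. Consider any other pair, named so that at the first difference $\sigma$ has a $1$ and $\sigma'$ has a $2$. Condition on a successful run of $\sigma$, and let $W$ be the set of states to which it applies $\lb$. At the point where the two runs separate, $\sigma$ applies $\la$ and $\sigma'$ applies $\lb$. The two current states lie outside $W$, since the record of $\sigma$ has no repetition.

Continue the run of $\sigma'$, abandoning it if its own record repeats a state. Every value of $\lb$ that it uses is then either a draw or a value at a state of $W$. The first entry of a token into $W$ is caused by a draw of that token. By \eqref{eq:hit}, both tokens enter $W$ with probability at most $R^2(2R/m)^2$.

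If they do not both enter $W$, then at the last application of $\lb$ at least one token receives a draw. Consider any step at which a token receives a draw, and condition on the past and on the new position of the other token. Given that this is the last application of $\lb$, the draw is uniform on $D$, so the run ends in a merge with probability $1/m$. Summing over the steps, we find that $\sigma'$ is successful with conditional probability at most
$$
\frac1m+\frac{4R^4}{m^2}=\frac{1+o(1)}m.
$$
It follows that $\E{X^2}\leq(1+o(1))\E X^2$, and so $\prob{X>0}\geq\E X^2/\E{X^2}=1-o(1)$.
\end{proof}

\section{Proof of Lemma~\ref{lemma:free}}\label{sec:free}

We use a double exposure, as in \cite{martinsson}. Most pairs can be merged without using the values of $\lb$ on a sparse random set of states. These unused values then send every free pair to one of those pairs.

Colour each state red with probability $p:=\lambda^{-22}$, independently of each other and of $\lb$. Let $M\subseteq Q\times Q$ consist of the pairs that are merged by a word of length at most $\lambda^{21}$ which never applies $\lb$ to a token on a red state. The set $M$ is determined by the colours and by the values of $\lb$ on the non-red states.

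By Proposition~\ref{prop:typical}, each pair lies in $M$ with probability at least $(1-o(1))(1-p)^{2\lambda^{21}}=1-o(1)$. By Markov's inequality, the event
$$
\mathcal E:=\{|M|\geq n^2/2\}
$$
holds w.h.p.

Fix a pair $(x,x')$. Call a time $i<\ell_0$ \textit{red} if $x\lb^i$ and $x'\lb^i$ are distinct red states, neither of which occurs earlier on either path. Given any $\lb$ for which the pair is $\ell_0$-free, the number of red times is binomial with mean $\ell_0p^2=\lambda^2$. By Chernoff's bound,
\begin{equation}\label{eq:fewred}
\prob{(x,x')\text{ is $\ell_0$-free and has fewer than $\lambda^2/2$ red times}}\leq e^{-\lambda^2/8}.
\end{equation}

Now reveal the colours and the values on the non-red states first, and suppose that $\mathcal E$ holds. Follow the two paths. At each red time both tokens receive draws, so the next pair lies in $M$ with conditional probability at least $1/2$. Hence
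\begin{equation}\label{eq:manyred}
\prob{\mathcal E\text{ holds, and there are at least $\lambda^2/2$ red times, none leading into }M}\leq2^{-\lambda^2/2}.
\end{equation}

The bounds \eqref{eq:fewred} and \eqref{eq:manyred} are both $o(n^{-2})$. Therefore w.h.p.\ every $\ell_0$-free pair is sent into $M$ by some $\lb^i$ with $i\leq\ell_0$, and is merged by a word of length at most $\ell_0+\lambda^{21}\leq2\ell_0$. This proves Lemma~\ref{lemma:free}.

\section{Proof of Lemma~\ref{lemma:freeing}}\label{sec:freeing}

A pair that is not free has one of two defects: a token may be caught on a short cycle of $\lb$, or one token may run into the path of the other. We show that $\la$, applied at the right moment, removes each defect. Put
$$
N:=\lambda^4,\qquad\ell_1:=\lambda^{51},\qquad\ell_2:=\lambda^{56},
$$
so that $\ell_1\geq(2N+2)\ell_0$ and $\ell_2\geq(2N+3)\ell_1$. Call a state $x$ an \textit{exit} if the $\ell_2$-path of $x\la$ is simple.

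\begin{claim}\label{claim:exit}
W.h.p.\ every cycle of $\lb$ of length at most $\ell_1$ contains an exit.
\end{claim}
\begin{proof}
The expected number of cycles of $\lb$ made up of fixed points of $\la$ is at most $\sum_{\ell\geq1}(f(n)/n)^\ell/\ell=o(1)$. It therefore suffices to show that w.h.p.\ every state $x$ with $x\la\neq x$ that lies on a cycle of length at most $\ell_1$ is an exit.

Fix such a state $x\neq x\la$, and mark $x$ and $x\la$. Reveal the $\ell_1$-path of $x$ and then the $\ell_2$-path of $x\la$, marking every state drawn. Suppose that $x$ lies on a cycle of length at most $\ell_1$ and is not an exit. Then at least two draws land on states that are already marked. One of them closes the cycle at $x$. The other either lands on $x\la$ along the cycle or, if $x\la$ is off the cycle, occurs on the path of $x\la$. This has probability $O(\ell_2^4/n^2)$, and a union bound over $x$ finishes the proof.
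\end{proof}

\begin{claim}\label{claim:split}
W.h.p.\ the following holds for every state $x$ and every $1\leq d\leq\ell_1$ such that the $(2N+1)d$-path of $x$ is simple. There is an index $k\in\{1,\dots,N\}$ for which the states
$$
z_k:=x\lb^{2kd}\la,\qquad z_k':=x\lb^{(2k+1)d}\la
$$
have simple $\ell_1$-paths, and are either equal or form an $\ell_1$-free pair.
\end{claim}
\begin{proof}
Write $y_k:=x\lb^{2kd}$ and $y_k':=x\lb^{(2k+1)d}$. There are at most $n\ell_1$ choices of $(x,d)$.

Case 1: $m\leq\lambda^{57}$. With probability $1-O(m^2\ell_1^2/n)$, the $\ell_1$-paths of all states of $I$ are simple and pairwise disjoint. On this event, any $k$ with $y_k,y_k'\in D$ will do. For fixed $(x,d)$, the probability that the path of $x$ is simple and no such $k$ exists is at most $(1-\delta^2)^N\leq e^{-\lambda^2/25}$. A union bound applies.

Case 2: $m>\lambda^{57}$. Fix $(x,d)$ and reveal the $(2N+1)d$-path of $x$ step by step, marking its states. If it repeats a state, there is nothing to prove. Whenever the state $y$ just drawn is one of the $y_k$ or $y_k'$, lies in $D$, and has $y\la$ unmarked, we \textit{reserve} $y\la$ and mark it. Call $k$ \textit{promising} if both $z_k$ and $z_k'$ are reserved at their respective steps; in that case they are distinct.

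Throughout the proof at most $2\ell_2\leq m/2$ states are marked. So each opportunity leads to a reservation with conditional probability at least $\delta/2$, and each index is promising with conditional probability at least $\delta^2/4$. Since $N\delta^2/4\geq\lambda^2/100$, the probability that the path is simple and fewer than two indices are promising is $e^{-\Omega(\lambda^2)}$.

Call a draw a \textit{hit} if it lands on a state that is already marked. We treat the first two promising indices in turn. If the path of $x$ has hit $z_k$ or $z_k'$, we abandon $k$. Otherwise we reveal the $\ell_1$-paths of $z_k$ and $z_k'$, marking their states, and abandon $k$ at the first hit. If $k$ is not abandoned, then $(z_k,z_k')$ is $\ell_1$-free.

Each hit causes at most one index to be abandoned. There are at most $2\ell_2$ draws in total, so the probability of two hits is $O(\ell_2^4/n^2)$. A union bound over $(x,d)$ proves the claim.
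\end{proof}

Assume that the conclusions of Claims~\ref{claim:exit} and~\ref{claim:split} hold, and place two tokens anywhere. Call a state \textit{long} if its $\ell_1$-path is simple. A token on a state that is not long enters a cycle of length at most $\ell_1$, and reaches an exit on this cycle after at most $2\ell_1$ letters $\lb$.

\textit{Step 1: moving both tokens to long states.} Suppose that one token, say the first, is not on a long state. Bring it to an exit and apply $\la$, so that its $\ell_2$-path is simple. If the second token is now on a long state, the step is complete.

Otherwise, use at most $2\ell_1$ letters $\lb$ to bring the second token to an exit on a cycle of some length $d\leq\ell_1$. The first token is then at a state $x$ whose $(2N+1)d$-path is simple. Take $k$ as in Claim~\ref{claim:split} and apply $\lb^{2kd}\la$. The first token arrives at the long state $z_k$. The second token returns to its exit and leaves it, so it also arrives at a long state. This step uses at most $2\ell_2$ letters.

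\textit{Step 2: separating the tokens.} Let the tokens be on long states $q,q'$ that do not form an $\ell_0$-free pair. Then $q\lb^i=q'\lb^{i'}$ for some $i,i'\leq\ell_0$. If $i=i'$, the pair is merged. Otherwise assume $i>i'$, and put $d:=i-i'$ and $x:=q\lb^{i'}$. The word $\lb^{i'}$ sends the pair to $(x,x\lb^d)$, and the $(2N+1)d$-path of $x$ is simple because $\ell_1\geq(2N+2)\ell_0$. With $k$ as in Claim~\ref{claim:split}, the word $\lb^{2kd}\la$ sends this pair to $(z_k,z_k')$. These two states are equal or form an $\ell_1$-free, hence $\ell_0$-free, pair. This step uses at most $\ell_1$ letters.

The total length is at most $3\ell_2$, which proves Lemma~\ref{lemma:freeing}.

\section{Future work}\label{sec:future}

Several questions remain beyond the methods of this paper.
\begin{itemize}
\item Theorem~\ref{thm:few} gives no useful bound on the length of a reset word, because the words realizing $\mathbf e$, the elements of $G$ and the relation $\sim$ may be long. How short do reset words become when $t$ values of a letter are resampled?
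\item Our random values are spread over the whole automaton. A natural next step is to allow each of them only a few options. This points towards the conjecture of Gusev and Szyku{\l}a \cite{gs} that at least half of the colourings of a primitive digraph of constant out-degree synchronize, apart from one exceptional digraph; see also \cite{dr}.
\item Theorem~\ref{thm:few} needs the unperturbed letters to be strongly connected, and Remark~\ref{rmk:uniform} shows that uniform noise on a single letter can fail. When all letters are perturbed, we expect the following smoothed form of the \Cerny{} conjecture, which we have not been able to prove.
\end{itemize}

\begin{conj}
Fix $\varepsilon>0$. Take any automaton of order $n$ with two letters, and redirect each transition independently, with probability $\varepsilon$, to a uniformly random state. Then w.h.p.\ the resulting automaton either does not synchronize or has a reset word of length $n^{1+o(1)}$.
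\end{conj}

\begin{thebibliography}{99}

\bibitem{circular}
Aistleitner, C., D'Angeli, D., Gutierrez, A., Rodaro, E., and Rosenmann, A. (2019).
Circular automata synchronize with high probability. arXiv:1906.02602.

\bibitem{bh}
Babai, L. and Hayes, T.~P. (2006).
The probability of generating the symmetric group when one of the generators is random.
\emph{Publ. Math. Debrecen}, 69:271--280.

\bibitem{berlinkov}
Berlinkov, M.~V. (2016).
On the probability of being synchronizable.
In \emph{Algorithms and Discrete Applied Mathematics}, LNCS 9602, pages 73--84.

\bibitem{bn}
Berlinkov, M.~V. and Nicaud, C. (2018).
Synchronizing random almost-group automata. arXiv:1805.02154.

\bibitem{bfm}
Bohman, T., Frieze, A., and Martin, R. (2003).
How many random edges make a dense graph Hamiltonian?
\emph{Random Structures Algorithms}, 22:33--42.

\bibitem{cameron}
Cameron, P.~J. (2013).
Dixon's theorem and random synchronization.
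\emph{Discrete Math.}, 313:1233--1236.

\bibitem{cerny}
\v{C}ern\'y, J. (1964).
Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi.
\emph{Mat.-Fyz. \v{C}as.}, 14:208--216.

\bibitem{cp}
Chapuy, G. and Perarnau, G. (2023).
Short synchronizing words for random automata.
In \emph{Proc. SODA 2023}, pages 581--604.

\bibitem{dr}
D'Angeli, D. and Rodaro, E. (2026).
On totally synchronizing graphs. arXiv:2607.17335.

\bibitem{dubuc}
Dubuc, L. (1998).
Sur les automates circulaires et la conjecture de \v{C}ern\'y.
\emph{RAIRO Theor. Inform. Appl.}, 32:21--34.

\bibitem{er}
Erd\H{o}s, P. and R\'enyi, A. (1965).
Probabilistic methods in group theory.
\emph{J. Analyse Math.}, 14:127--138.

\bibitem{friedman}
Friedman, J. (1990).
On the road coloring problem.
\emph{Proc. Amer. Math. Soc.}, 110:1133--1135.

\bibitem{gv}
Gerencs\'er, B. and V\'arkonyi, Z. (2022).
Fast synchronization of inhomogenous random automata. arXiv:2206.05043.

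\bibitem{gs}
Gusev, V.~V. and Szyku{\l}a, M. (2015).
On the number of synchronizing colorings of digraphs.
In \emph{Implementation and Application of Automata}, LNCS 9223, pages 127--139.

\bibitem{martinsson}
Martinsson, A. (2023).
Synchronizing random automata through repeated `a' inputs. arXiv:2306.09040.

\bibitem{nicaud}
Nicaud, C. (2019).
The \v{C}ern\'y conjecture holds with high probability.
\emph{J. Autom. Lang. Comb.}, 24:343--365.

\bibitem{shitov}
Shitov, Y. (2019).
An improvement to a recent upper bound for synchronizing words of finite automata.
\emph{J. Autom. Lang. Comb.}, 24:367--373.

\bibitem{st}
Spielman, D.~A. and Teng, S.-H. (2004).
Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time.
\emph{J. ACM}, 51:385--463.

\bibitem{szykula}
Szyku{\l}a, M. (2026).
Synchronizing automata: open problems. arXiv:2608.24245.

\end{thebibliography}

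\end{document}
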